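\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\alpha}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Symmetry relations and the range of the SMT]{A short proof of the range characterization for the spherical mean transform by symmetry relations}
\author{Claude}
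\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The paper gives a short proof of a theorem of Agrawal, Ambartsoumian, Krishnan and Singhal, which describes the range of the spherical mean transform in even dimensions by integral symmetry relations. The symmetry relation and a cross product identity for Bessel functions are shown to express the vanishing of the Abel transform and of the Hankel transform of one and the same function. They are therefore equivalent. The cross product identity is necessary by the addition theorem for Bessel functions, and it is sufficient because it leads to an explicit preimage. The argument needs no identities for elliptic integrals, no combinatorial sums and no earlier range description. It does not depend on the parity of the dimension.
\end{abstract}

\maketitle

\section{Introduction}

The spherical mean transform (SMT) considered in this article assigns to a function supported in the unit ball of $\Rb^n$ its averages over the spheres centered on the boundary of that ball. It models the measurements of thermoacoustic and photoacoustic tomography (see the survey \cite{KK08}), and the description of its range is the question of which data are consistent with the model.

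Complete answers were first found by Ambartsoumian and Kuchment \cite{AK} in the plane and by Finch and Rakesh \cite{FR} in odd dimensions. Agranovsky, Kuchment and Quinto \cite{AKQ} treated all dimensions, and Agranovsky, Finch and Kuchment \cite{AFK} removed the moment conditions from their result. The condition that remains is that the Fourier--Bessel transform of each spherical harmonic coefficient of the data vanish at the zeros of a Bessel function. Kuchment and Kunyansky \cite{KK25} have since described the range in terms of half of the data.

Agrawal, Ambartsoumian, Krishnan and Singhal found conditions of a different kind, which relate the data at radii smaller than $1$ to the data at radii larger than $1$. These symmetry relations are differential in odd dimensions \cite{AAKS-odd} and integral in even dimensions \cite{AAKS}. The proof in \cite{AAKS} has three substantial parts. Necessity comes from an equality of elliptic integrals, obtained from the formulas for the roots of a quartic. For sufficiency, the authors derive a Nicholson-type identity with correction terms, using the Fa\`a di Bruno formula and a series of binomial sums, and deduce a cross product identity for Bessel functions. They then appeal to the range theorem of \cite{AFK}, which in turn rests on \cite{AKQ}.

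The purpose of the present work is to prove the theorem of \cite{AAKS} without any of these three parts. The main observation is that the kernel of the symmetry relation is, by Euler's beta integral, the Abel transform of a simpler kernel, whose Hankel transform is a cross product of Bessel functions. No correction terms arise, and the symmetry relation turns out to be \emph{equivalent} to the cross product identity. One computation thus serves both directions of the theorem. The cross product identity also makes an external range theorem unnecessary. It gives two expressions for the Fourier transform of the preimage, with the denominators $J_\nu$ and $H^{(1)}_\nu$, and the smoothness and the support of the preimage can be read from them. From the literature we take only the classical facts listed in Section \ref{sec:prelims}.

Several of the ideas used here have appeared before. The passage through a cross product identity comes from \cite{AAKS-odd,AAKS}. Lemma \ref{lem:N} is the Nicholson-type integral of Hrycak and Schmutzhard \cite{HS}; we include a short verification modeled on Riemann's method for the telegraph equation. The integral \eqref{beta} is an elementary case of the Mehler--Dirichlet integral. Division by $J_\nu$ followed by the Paley--Wiener theorem is the method of \cite{AK,AKQ,AFK}. Division by a Hankel function is a known device in inversion formulas \cite{NL,KK08,Ku}, and Hankel functions also enter the range description of \cite{KK25}. Finally, the bibliography of \cite{BZ} lists a recent work entitled \emph{A unified range characterization for the spherical mean transform}. Its text was not available to us. We therefore cannot compare its proof with ours, and we claim no priority for treating both parities together.

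\vspace{2mm}

The results are stated in Section \ref{sec:main}. Section \ref{sec:prelims} fixes the notation and lists the classical facts, and Section \ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:main}

Throughout, $n\geq 2$, $\A=\frac{n-2}{2}$, $\Bb$ is the open unit ball of $\Rb^n$, $\Rc$ is the SMT, and $D=\frac1t\frac{\D}{\D t}$. Put
\[
Q(t,s)=\left[(1+t)^2-s^2\right]\left[(1-t)^2-s^2\right].
\]
For a real number $\nu\geq0$, we say that $\phi\in C_c^\infty((0,2))$ satisfies the \emph{symmetry relation of order $\nu$} if
\begin{equation}\label{sym}
\int_0^{1-s}t^{1-2\nu}\phi(t)\,Q(t,s)^{\nu-\frac12}\,\D t=\int_{1+s}^{2}t^{1-2\nu}\phi(t)\,Q(t,s)^{\nu-\frac12}\,\D t\qquad\text{for all }0<s<1.
\end{equation}
For even $n$, the next two statements are Theorems 2.1 and 2.2 of \cite{AAKS}.

\begin{theorem}[Range characterization, radial case]\label{thm:radial}
Let $g\in C_c^\infty((0,2))$. There is a radial $f\in C_c^\infty(\Bb)$ with $\Rc f=g$ if and only if $t^{n-2}g(t)$ satisfies the symmetry relation of order $\A$.
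\end{theorem}

\begin{theorem}[Range characterization, general case]\label{thm:general}
Let $g\in C_c^\infty(\Sn\times(0,2))$ have spherical harmonic coefficients $g_{m,l}$. There is an $f\in C_c^\infty(\Bb)$ with $\Rc f=g$ if and only if for every $(m,l)$ there is a function $\phi_{m,l}\in C_c^\infty((0,2))$ such that
\begin{itemize}
\item $t^{n-2}g_{m,l}(t)=D^m\phi_{m,l}(t)$, and
\item $\phi_{m,l}$ satisfies the symmetry relation of order $m+\A$.
\end{itemize}
\end{theorem}

Both theorems depend on the following equivalence, in which $J_\nu$ is the Bessel function and $H_\nu=H_\nu^{(1)}$ is the Hankel function of the first kind. For integer $\nu$, its ``only if'' part is \cite[Theorem 2.3]{AAKS}.

\begin{theorem}\label{thm:cross}
Let $\nu\geq0$. A function $\phi\in C_c^\infty((0,2))$ satisfies \eqref{sym} if and only if
\begin{equation}\label{cross}
J_\nu(\lambda)\int_0^2\phi(t)H_\nu(\lambda t)\,t^{1-\nu}\,\D t=H_\nu(\lambda)\int_0^2\phi(t)J_\nu(\lambda t)\,t^{1-\nu}\,\D t\qquad\text{for all }\lambda>0.
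\end{equation}
\end{theorem}

\section{Preliminaries}\label{sec:prelims}

\subsection{Spherical means and spherical harmonics}
Let $\omega_n$ be the area of $\Sn$. For $f\in C_c^\infty(\Bb)$ we write
\[
\Rc f(p,t)=\frac1{\omega_n}\int_{\Sn}f(p+t\theta)\,\D S(\theta),\qquad \wh f(\xi)=\int_{\Rb^n}f(x)e^{-\I x\cdot\xi}\,\D x .
\]
Then $\Rc f\in C_c^\infty(\Sn\times(0,2))$. Fix an orthonormal basis $\{Y_{m,l}: m\geq0,\ 1\leq l\leq d_m\}$ of $L^2(\Sn)$, where $Y_{m,l}$ is the restriction of a homogeneous harmonic polynomial $P_{m,l}$ of degree $m$. Set
\[
g_{m,l}(t)=\int_{\Sn}g(p,t)\overline{Y_{m,l}(p)}\,\D S(p),\qquad \wh f_{m,l}(\lambda)=\int_{\Sn}\wh f(\lambda\theta)\overline{Y_{m,l}(\theta)}\,\D S(\theta).
\]

\subsection{Bessel functions}
Let $\nu\geq0$, and let $Z$ stand for either $J$ or $H$. We use the following facts; the formula numbers refer to \cite{NIST}, and proofs can be found in \cite{Watson}.

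\begin{itemize}
\item[(B1)] The function $z^{-\nu}J_\nu(z)$ is even and entire. All its Taylor coefficients of even order are nonzero, and all its zeros are real (10.2.2 and \S10.21(i)).

\item[(B2)] $Z_\nu$ solves Bessel's equation of order $\nu$, and (10.5.3, 10.6.6)
\[
J_\nu(z)H_\nu'(z)-J_\nu'(z)H_\nu(z)=\frac{2\I}{\pi z},\qquad -D\left[t^{-\nu}Z_\nu(\lambda t)\right]=\lambda\, t^{-\nu-1}Z_{\nu+1}(\lambda t).
\]

\item[(B3)] $H_\nu$ is holomorphic for $z\neq0$, $-\frac\pi2<\arg z<\frac{3\pi}2$. For fixed $\nu$, uniformly in $0\leq\arg z\leq\pi$,
\[
|H_\nu(z)|\sim \sqrt{2/(\pi|z|)}\;e^{-\im z}\qquad\text{as }|z|\to\infty .
\]
As $x\to0^+$, $|H_\nu(x)|$ is asymptotic to a positive multiple of $x^{-\nu}$ if $\nu>0$, and of $|\ln x|$ if $\nu=0$ (10.17.5, 10.7.2, 10.7.7).

\item[(B4)] For $x>0$, $|H_\nu(x)|$ is positive and increases with $\nu$. This is immediate from Nicholson's formula $|H_\nu(x)|^2=\frac8{\pi^2}\int_0^\infty K_0(2x\sinh u)\cosh(2\nu u)\,\D u$, where $K_0>0$ is the modified Bessel function (10.9.30).

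\item[(B5)] For $\lambda>0$ and $|x|<1$,
\[
\int_{\Sn}\frac{Z_\A(\lambda|p-x|)}{|p-x|^{\A}}\,\overline{Y_{m,l}(p)}\,\D S(p)=\I^m Z_{m+\A}(\lambda)\int_{\Sn}e^{-\I\lambda x\cdot\theta}\,\overline{Y_{m,l}(\theta)}\,\D S(\theta).
\]
This is the addition theorem of Graf ($n=2$) and Gegenbauer ($n\geq3$), compared term by term with the expansion of a plane wave (10.23.7--10.23.9 and \S10.12). For $x\neq0$, both sides equal $(2\pi)^{n/2}Z_{m+\A}(\lambda)(\lambda|x|)^{-\A}J_{m+\A}(\lambda|x|)\overline{Y_{m,l}(x/|x|)}$.
\end{itemize}

\subsection{Moments and supports}
If $u\in L^1(0,2)$, $c\geq0$, and $\int_0^2u(t)\,t^{c+2j}\,\D t=0$ for all integers $j\geq0$, then $u=0$ almost everywhere, by the Weierstrass approximation theorem. In view of (B1), the same conclusion holds if $\int_0^2u(t)J_\nu(\lambda t)\,\D t=0$ for all $\lambda>0$. We refer to both statements as \emph{uniqueness of moments}.

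We also use the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Hor}: an entire function on $\Cb^n$ bounded by $C(1+|\xi|)^Ne^{R|\im\xi|}$ is the Fourier transform of a distribution supported in $\{|x|\leq R\}$.

\section{Proof of main results}\label{sec:proofs}

We prove Theorem \ref{thm:cross} first and then the two directions of Theorem \ref{thm:general}. The radial case is deduced at the end.

\subsection{The cross product identity; proof of Theorem \ref{thm:cross}}

\begin{lemma}[cf.\ \cite{HS}]\label{lem:N}
For $\nu\geq0$ and $\lambda,t>0$,
\[
\int_0^{\ln t}J_0\Big(\lambda\sqrt{1+t^2-2t\cosh\zeta}\Big)\cosh(\nu\zeta)\,\D\zeta=\frac{\pi}{2\I}\big[J_\nu(\lambda)H_\nu(\lambda t)-H_\nu(\lambda)J_\nu(\lambda t)\big].
\]
\end{lemma}

\begin{proof}
Put $t=e^\tau$, $a=e^{\tau+\zeta}-1$ and $b=e^{\tau-\zeta}-1$, so that $ab=1+t^2-2t\cosh\zeta$. The function
\[
k(\tau,\zeta)=J_0(\lambda\sqrt{ab})=\sum_{j\geq0}\frac{(-\lambda^2ab/4)^j}{(j!)^2}
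\]
satisfies $4\partial_a\partial_bk=-\lambda^2k$, that is, $k_{\tau\tau}=k_{\zeta\zeta}-\lambda^2e^{2\tau}k$. It is even in $\zeta$, and $k(\tau,\tau)=1$. Hence $k_\zeta(\tau,0)=0$ and $(k_\tau+k_\zeta)(\tau,\tau)=0$.

Let $w(\tau)=\int_0^\tau k\cosh(\nu\zeta)\,\D\zeta$. Differentiating twice, and then integrating by parts twice, we get
\begin{align*}
w''+\lambda^2e^{2\tau}w&=\nu\sinh(\nu\tau)+k_\tau(\tau,\tau)\cosh(\nu\tau)+\int_0^\tau k_{\zeta\zeta}\cosh(\nu\zeta)\,\D\zeta\\
&=(k_\tau+k_\zeta)(\tau,\tau)\cosh(\nu\tau)+\nu^2w=\nu^2w .
\end{align*}
This is Bessel's equation in the variable $\lambda e^\tau$, and $w(0)=0$, $w'(0)=1$. By (B2), the right side of the asserted identity solves the same initial value problem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
For $0<t<2$ and $0<r<|1-t|$, define $\zeta=\zeta(t,r)\in(0,|\ln t|)$ by $r^2=1+t^2-2t\cosh\zeta$. Then
\[
Q(t,r)=(1+t^2-r^2)^2-4t^2=(2t\sinh\zeta)^2,\qquad \frac{\partial\zeta}{\partial r}=-\frac{2r}{\sqrt{Q(t,r)}} .
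\]
We show that \eqref{sym} and \eqref{cross} are each equivalent to the vanishing of
\[
M(r)=\int_{\{0<t<2,\ |1-t|>r\}}\sgn(t-1)\,t^{1-\nu}\phi(t)\,\frac{2r\cosh(\nu\zeta(t,r))}{\sqrt{Q(t,r)}}\,\D t,\qquad 0<r<1.
\]
The function $M$ is continuous, since after the substitution $t=1\pm(r+v)$ the only singular factor is $v^{-1/2}$. Changing the variable from $r$ to $\zeta$ and using Fubini's theorem, we see that $M\in L^1(0,1)$ and that
\begin{equation}\label{pair}
\int_0^1G(r)M(r)\,\D r=\int_0^2t^{1-\nu}\phi(t)\int_0^{\ln t}G\Big(\sqrt{1+t^2-2t\cosh\zeta}\Big)\cosh(\nu\zeta)\,\D\zeta\,\D t
\end{equation}
whenever the double integral converges absolutely.

Take $G(r)=J_0(\lambda r)$. By Lemma \ref{lem:N}, identity \eqref{cross} says that $\int_0^1J_0(\lambda r)M(r)\,\D r=0$ for all $\lambda>0$. By uniqueness of moments, this holds if and only if $M=0$.

Next let $\Phi(s)$ be the right side of \eqref{sym} minus its left side. If $\nu=0$, then $M(s)=2s\Phi(s)$ and we are done. If $\nu>0$, take $G(r)=(r^2-s^2)^{\nu-1}$ for $r>s$, and $G(r)=0$ otherwise. The inner integral in \eqref{pair} vanishes when $|1-t|\leq s$. When $|1-t|>s$, put $\sigma=\zeta(t,s)$. The inner integral is then $\sgn(t-1)$ times
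\begin{equation}\label{beta}
\begin{aligned}
\frac{t^{\nu-1}}2\int_{-\sigma}^{\sigma}(2\cosh\sigma-2\cosh\zeta)^{\nu-1}e^{\nu\zeta}\,\D\zeta
&=\frac{t^{\nu-1}}2\int_{e^{-\sigma}}^{e^{\sigma}}\big[(e^\sigma-y)(y-e^{-\sigma})\big]^{\nu-1}\,\D y\\
&=\frac{B(\nu,\nu)}{2}\,t^{-\nu}Q(t,s)^{\nu-\frac12},
\end{aligned}
\end{equation}
where $y=e^\zeta$ and $B$ is the beta function. Since $G\geq0$, this also shows that \eqref{pair} converges absolutely. Therefore
\[
\int_s^1(r^2-s^2)^{\nu-1}M(r)\,\D r=\frac{B(\nu,\nu)}{2}\,\Phi(s),\qquad 0<s<1.
\]
So $M=0$ implies $\Phi=0$. Conversely, if $\Phi=0$, we multiply by $s^{2j+1}$ and integrate over $(0,1)$ to obtain $B(j+1,\nu)\int_0^1r^{2\nu+2j}M(r)\,\D r=0$ for all $j\geq0$. Hence $M=0$.
\end{proof}

\subsection{Proof of necessity in Theorem \ref{thm:general}}
From now on $\nu=m+\A$. For $u\in C_c^\infty((0,2))$ put
\[
\Zc u(\lambda)=\int_0^2u(t)Z_\A(\lambda t)\,t^{\A+1}\,\D t,
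\]
and write $\Jc u$ or $\Hc u$ according as $Z=J$ or $Z=H$. We begin with two identities that are used in both directions.

First, multiply (B5) by $f(x)$, where $f\in C_c^\infty(\Bb)$, and integrate in $x$, using polar coordinates centered at $p$ on the left side. This gives
\begin{equation}\label{slice}
\omega_n\,\Zc\big[(\Rc f)_{m,l}\big](\lambda)=\I^mZ_\nu(\lambda)\,\wh f_{m,l}(\lambda),\qquad\lambda>0.
\end{equation}

Second, suppose that $t^{n-2}g_{m,l}=D^m\phi_{m,l}$ with $\phi_{m,l}\in C_c^\infty((0,2))$. The operator $D$ is antisymmetric with respect to $t\,\D t$, so (B2) gives
\begin{equation}\label{parts}
\Zc g_{m,l}(\lambda)=\int_0^2 (D^m\phi_{m,l})(t)\;t^{-\A}Z_\A(\lambda t)\;t\,\D t=\lambda^m\int_0^2\phi_{m,l}(t)Z_\nu(\lambda t)\,t^{1-\nu}\,\D t.
\end{equation}
By Theorem \ref{thm:cross}, such a $\phi_{m,l}$ satisfies the symmetry relation of order $\nu$ if and only if
\begin{equation}\label{crossg}
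J_\nu(\lambda)\,\Hc g_{m,l}(\lambda)=H_\nu(\lambda)\,\Jc g_{m,l}(\lambda)\qquad\text{for all }\lambda>0.
\end{equation}

\begin{proof}[Proof of necessity]
Let $g=\Rc f$. The two cases of \eqref{slice} give \eqref{crossg}, so it remains to find $\phi_{m,l}$. Put $h=t^{n-2}g_{m,l}$. For $m=0$ take $\phi_{m,l}=h$.

Let $m\geq1$. Since $Y_{m,l}$ is orthogonal to the polynomials of degree less than $m$, we have $\wh f_{m,l}(\lambda)=O(\lambda^m)$ as $\lambda\to0$. Thus $\Jc g_{m,l}(\lambda)=O(\lambda^{\A+2m})$ by \eqref{slice}. Expanding $J_\A$ in its power series, we find that $\int_0^2h(r)r^{2j+1}\,\D r=0$ for $0\leq j<m$. Consequently
\[
\phi_{m,l}(t)=\frac1{(m-1)!}\int_0^t\Big(\frac{t^2-r^2}2\Big)^{m-1}h(r)\,r\,\D r
\]
vanishes near $t=2$ as well as near $t=0$, and $D^m\phi_{m,l}=h$.
\end{proof}

\subsection{Proof of sufficiency in Theorem \ref{thm:general}}

\begin{proof}[Proof of sufficiency]
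Assume that the functions $\phi_{m,l}$ exist, so that \eqref{parts} and \eqref{crossg} hold. Choose $\ve\in(0,1)$ such that $g(p,t)=0$ for $t\leq\ve$. Guided by \eqref{slice}, define
\begin{equation}\label{FH}
F_{m,l}(\lambda)=\omega_n\I^{-m}\,\frac{\Hc g_{m,l}(\lambda)}{H_\nu(\lambda)},\qquad\lambda>0.
\end{equation}
This function is continuous by (B4), and \eqref{crossg} becomes
\begin{equation}\label{FJ}
\omega_n\,\Jc g_{m,l}(\lambda)=\I^mJ_\nu(\lambda)F_{m,l}(\lambda).
\end{equation}
The preimage $f$ will be given by
\begin{equation}\label{fdef}
\wh f(\xi)=\sum_{m,l}F_{m,l}(|\xi|)\,Y_{m,l}(\xi/|\xi|).
\end{equation}

\smallskip
\noindent\emph{Step 1: smoothness.}
The ratio $|H_\A(\lambda t)/H_\A(\lambda)|$ is bounded for $\lambda>0$ and $\ve\leq t\leq2$. Indeed, it is continuous, and by (B3) it tends to $t^{-\A}$ as $\lambda\to0$ and to $t^{-1/2}$ as $\lambda\to\infty$, uniformly in $t$. Together with (B4), this gives
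\[
|H_\A(\lambda t)|\leq C|H_\nu(\lambda)|,\qquad \lambda>0,\quad \ve\leq t\leq 2,
\]
with $C$ independent of $m$. The operator $L=1-\partial_t^2-\frac{n-1}t\partial_t$ is symmetric with respect to $t^{n-1}\D t$, and by Bessel's equation it multiplies $t^{-\A}H_\A(\lambda t)$ by $1+\lambda^2$. Hence $(1+\lambda^2)^N\Hc g_{m,l}=\Hc[L^Ng_{m,l}]$ for every integer $N\geq0$, and so
\[
(1+\lambda^2)^N|F_{m,l}(\lambda)|\leq C'\,\|L^Ng_{m,l}\|_{L^2(0,2)}
\]
with $C'$ independent of $m$, $l$ and $\lambda$. By Parseval's identity on the sphere,
\[
\sum_{m,l}|F_{m,l}(\lambda)|^2\leq C'^2(1+\lambda^2)^{-2N}\|L^Ng\|^2_{L^2(\Sn\times(0,2))}.
\]
Thus the orthogonal series \eqref{fdef} converges in $L^2(\Rb^n)$ and defines a function $f$ that lies in every Sobolev space. In particular, $f\in C^\infty(\Rb^n)$.

\smallskip
\noindent\emph{Step 2: support.}
Fix $(m,l)$; the constants in this step may depend on it. By \eqref{FJ} and \eqref{parts}, away from the zeros of $J_\nu$ the function $\lambda^{-m}F_{m,l}(\lambda)$ coincides with
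\[
E(\lambda)=\frac{\omega_n\I^{-m}}{\lambda^{-\nu}J_\nu(\lambda)}\int_0^2\phi_{m,l}(t)\,(\lambda t)^{-\nu}J_\nu(\lambda t)\,t\,\D t .
\]
By (B1), $E$ is even and meromorphic on $\Cb$, and its poles can only be real and nonzero. It has no positive poles, because $F_{m,l}$ is continuous. Hence $E$ is entire.

By analytic continuation of \eqref{FH}, we have $\lambda^mE(\lambda)H_\nu(\lambda)=\omega_n\I^{-m}\Hc g_{m,l}(\lambda)$ for $\lambda\neq0$, $0\leq\arg\lambda\leq\pi$. For large $|\lambda|$ in this half-plane and $\ve\leq t\leq 2$, (B3) gives
\[
|H_\A(\lambda t)/H_\nu(\lambda)|\leq Ce^{(1-t)\im\lambda}\leq Ce^{(1-\ve)\im\lambda}.
\]
Since $E$ is even and entire, it follows that $|E(\lambda)|\leq Ce^{(1-\ve)|\im\lambda|}$ on all of $\Cb$.

The $(m,l)$-th term of \eqref{fdef} is the restriction to $\Rb^n$ of the entire function $E(\sqrt{\xi\cdot\xi})P_{m,l}(\xi)$, where $\xi\cdot\xi=\sum\xi_j^2$. Moreover,
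\[
\big|\im\sqrt{\xi\cdot\xi}\,\big|^2=\tfrac12\big(|\xi\cdot\xi|-\re(\xi\cdot\xi)\big)\leq|\im\xi|^2 .
\]
By the Paley--Wiener--Schwartz theorem, the inverse Fourier transform of this term is supported in $\{|x|\leq1-\ve\}$. This ball does not depend on $(m,l)$, so it also contains the support of the $L^2$ sum $f$. Therefore $f\in C_c^\infty(\Bb)$.

\smallskip
\noindent\emph{Step 3: conclusion.}
By construction $\wh f_{m,l}=F_{m,l}$. Comparing \eqref{slice} with \eqref{FJ}, we obtain $\Jc[(\Rc f)_{m,l}]=\Jc g_{m,l}$. Uniqueness of moments gives $(\Rc f)_{m,l}=g_{m,l}$ for all $(m,l)$, that is, $\Rc f=g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:radial}}
Regard $g$ as a function on $\Sn\times(0,2)$ that does not depend on $p$. Then $g_{0,1}$ is a nonzero constant multiple of $g$, and $g_{m,l}=0$ for $m\geq1$. The conditions of Theorem \ref{thm:general} therefore reduce to the symmetry relation of order $\A$ for $t^{n-2}g$. When this relation holds, only the term $m=0$ is present in \eqref{fdef}, so the preimage $f$ is radial. \qed

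\begin{thebibliography}{99}

\bibitem{AFK}
M.~Agranovsky, D.~Finch, and P.~Kuchment.
\newblock Range conditions for a spherical mean transform.
\newblock {\em Inverse Probl. Imaging}, 3(3):373--382, 2009.

\bibitem{AKQ}
M.~Agranovsky, P.~Kuchment, and E.~T. Quinto.
\newblock Range descriptions for the spherical mean Radon transform.
\newblock {\em J. Funct. Anal.}, 248(2):344--386, 2007.

\bibitem{AAKS-odd}
D.~Agrawal, G.~Ambartsoumian, V.~P. Krishnan, and N.~Singhal.
\newblock A simple range characterization for spherical mean transform in odd dimensions and its applications.
\newblock arXiv:2310.20702, 2023.

\bibitem{AAKS}
D.~Agrawal, G.~Ambartsoumian, V.~P. Krishnan, and N.~Singhal.
\newblock A simple range characterization for spherical mean transform in even dimensions.
\newblock arXiv:2504.21824, 2025.

\bibitem{AK}
G.~Ambartsoumian and P.~Kuchment.
\newblock A range description for the planar circular Radon transform.
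\newblock {\em SIAM J. Math. Anal.}, 38(2):681--692, 2006.

\bibitem{BZ}
R.~Bhardwaj and I.~Zamindar.
\newblock Circular vector tomography with partial radial data.
\newblock arXiv:2611.23199, 2026.

\bibitem{FR}
D.~Finch and Rakesh.
\newblock The range of the spherical mean value operator for functions supported in a ball.
\newblock {\em Inverse Problems}, 22(3):923--938, 2006.

\bibitem{Hor}
L.~H\"ormander.
\newblock {\em The Analysis of Linear Partial Differential Operators I}.
\newblock Springer, Berlin, second edition, 1990.

\bibitem{HS}
T.~Hrycak and S.~Schmutzhard.
\newblock A Nicholson-type integral for the cross-product of the Bessel functions.
\newblock {\em J. Math. Anal. Appl.}, 436(1):168--178, 2016.

\bibitem{KK08}
P.~Kuchment and L.~Kunyansky.
\newblock Mathematics of thermoacoustic tomography.
\newblock {\em European J. Appl. Math.}, 19(2):191--224, 2008.

\bibitem{KK25}
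P.~Kuchment and L.~Kunyansky.
\newblock Half-time range description for the free space wave operator and the spherical means transform.
\newblock {\em Inverse Problems}, 41(3):035005, 2025.

\bibitem{Ku}
L.~Kunyansky.
\newblock Fast reconstruction algorithms for the thermoacoustic tomography in certain domains with cylindrical or spherical symmetries.
\newblock arXiv:1102.1413, 2011.

\bibitem{NL}
S.~J. Norton and M.~Linzer.
\newblock Ultrasonic reflectivity imaging in three dimensions: exact inverse scattering solutions for plane, cylindrical, and spherical apertures.
\newblock {\em IEEE Trans. Biomed. Eng.}, 28(2):202--220, 1981.

\bibitem{NIST}
F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark, editors.
\newblock {\em NIST Handbook of Mathematical Functions}.
\newblock Cambridge University Press, Cambridge, 2010.

\bibitem{Watson}
G.~N. Watson.
\newblock {\em A Treatise on the Theory of Bessel Functions}.
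\newblock Cambridge University Press, Cambridge, second edition, 1944.

\end{thebibliography}
\end{document}
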